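\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathscr B}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cT}{\mathscr T}
\newcommand{\cW}{\mathscr W}
\newcommand{\cX}{\mathscr X}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ugr}{_{{\rm unif}\text{-}\ga}}
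\newcommand{\dom}{_{\rm dom}}
\newcommand{\SCP}{{\rm(SCP)}_{(A,B)}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Dominated families and the stochastic Weiss conjecture]
{Dominated families of operators and the stochastic Weiss conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise, by uniform conditions on the resolvent, the existence of an invariant measure for
$$dU(t)=AU(t)\,dt+B\,dW_H(t)$$
in an arbitrary Banach space. If $\{\Re\la\,R(\la,A):\Re\la>0\}$ is $\ga$--bounded, an invariant measure exists if and only if the operators
$$\sqrt{2\Re\la}\,R(\la,A)B,\qquad \Re\la>0,$$
are dominated by a single $\ga$--radonifying operator. Neither analyticity, nor an $H^\infty$--calculus, nor property $(\alpha)$ is needed, and all bounded semigroups on Hilbert spaces are covered. The accompanying estimate is linear in the $\ga$--bound, which is optimal. If instead $B$ intertwines the semigroup with a bounded semigroup on $H$, an invariant measure exists if and only if the same family is uniformly $\ga$--radonifying. This extends the theorem of Haak and van Neerven on simultaneously diagonalisable operators. Both results follow from a Paley--Wiener theorem for $\ga$--radonifying operators. We also show that the stochastic Weiss conjecture is false in its original formulation.
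\end{abstract}

\maketitle

\section{Introduction}

A recurring question in linear systems theory is whether an $L^2$-estimate for the orbits of a semigroup can be read off from a uniform estimate for its resolvent. Weiss \cite{Weiss} conjectured that a control operator $B$ is admissible for the semigroup generated by $A$ as soon as the family
\begin{equation}\label{eq:W}
\cW:=\big\{\sqrt{2\Re\la}\,R(\la,A)B:\ \la\in\C_+\big\}
\end{equation}
is bounded. Here $R(\la,A)=(\la-A)^{-1}$ and $\C_+$ is the open right half-plane. This is true for Hilbert space contraction semigroups with scalar inputs \cite{JP} and for analytic semigroups with square function estimates \cite{LM}. It fails for shift semigroups with infinite-dimensional inputs \cite{JPP} and for some bounded analytic semigroups on Hilbert spaces \cite{JZ}.

Haak and van Neerven \cite{HvN} asked the corresponding question for the problem
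$$dU(t)=AU(t)\,dt+B\,dW_H(t) \leqno{\SCP}$$
in a Banach space $E$, driven by a cylindrical Brownian motion in a Hilbert space $H$. Suppose that $E$ has finite cotype and that $-A$ is injective, sectorial of angle less than $\pi/2$, and has a bounded $H^\infty$--calculus. Their \emph{stochastic Weiss conjecture} states that the following conditions are then equivalent:
\begin{itemize}
\item[(I)] $\SCP$ has an invariant measure;
\item[(II)] $(-A)^{-1/2}B$ is $\ga$--radonifying;
\item[(III)] $\{\sqrt\la R(\la,A)B:\ |\arg\la|<\vartheta\}$ is uniformly $\ga$--radonifying for some, or all, $0<\vartheta<\pi/2$.
\end{itemize}
They proved that (I) implies (III), and obtained the converse for simultaneously diagonalisable $A$ and $B$.

The strongest subsequent result we know of is due to Abreu, Haak, and van Neerven \cite{AHvN}. They assume that $E$ has Pisier's property $(\alpha)$ and that the $H^\infty$--calculus has angle less than $\pi/2$. They prove that (I) and (II) are then equivalent to the convergence of the Gaussian sum $\sum_{n\in\Z}\ga_n2^{n/2}R(2^n,A)B$ in $\ga(H,E)$. This settles a version of the conjecture in which a summability condition takes the place of the uniform condition (III). For related criteria in Hilbert spaces, with applications to boundary noise, see \cite{FHR}.

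In this paper we show that uniform conditions do suffice, in every Banach space and far beyond the analytic case. We call a family $\cT$ \emph{dominated} if there is one $\ga$--radonifying operator $J$ such that $\|T^*x^*\|\le\|J^*x^*\|$ for all $T\in\cT$ and $x^*\in E^*$. Our main result, Theorem~\ref{thm:main}, assumes only that $\{\Re\la\,R(\la,A):\la\in\C_+\}$ is $\ga$--bounded, and states that for every $B$
$$\SCP\text{ has an invariant measure}\quad\Longleftrightarrow\quad\cW\text{ is dominated}.$$
For $\ga$--sectorial operators it is enough to test the points $\la=2^n$ (Theorem~\ref{thm:sectorial}). This removes both property $(\alpha)$ and the $H^\infty$--calculus from the resolvent criterion of \cite{AHvN}, and it replaces the sum over $n$ by a supremum.

Uniform $\ga$--radonification is the right notion when the range of $B$ is invariant under the semigroup and the induced semigroup on $H$ is bounded. In that case (I) holds if and only if $\cW$ is uniformly $\ga$--radonifying (Theorem~\ref{thm:invariant}), which contains the diagonal theorem of \cite{HvN}. Some assumption on $B$ is needed here, since (III) implies neither (I) nor (II) even for a self-adjoint $A$ and a rank one $B$. On Hilbert spaces, however, the resolvent test becomes valid for all bounded semigroups and all $B$ once $\cW$ is replaced by the family of its adjoints (Corollary~\ref{cor:hilbert}). Condition (II) has to be absent from our results: under the hypotheses of the conjecture it is neither necessary nor sufficient for (I).

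Section~\ref{sec:families} contains the tools. In Section~\ref{sec:laplace} we characterise the Laplace transforms of $\ga$--radonifying operators by a factorisation of their divided differences. The applications to $\SCP$, including a criterion valid for every $C_0$--semigroup, are given in Section~\ref{sec:weiss}, followed by the counterexamples.

\section{Dominated and uniformly $\ga$--radonifying families}\label{sec:families}

All spaces are complex. The letter $E$ stands for a Banach space, and $H$ and $K$ for separable infinite-dimensional Hilbert spaces. Operators on finite-dimensional Hilbert spaces are extended by zero. Adjoints are Banach space adjoints, so that taking adjoints preserves analyticity. We write $C$ and $c$ for positive universal constants, which may change from line to line.

Let $(\ga_k)$ be independent standard complex Gaussian variables; real ones would only alter universal constants. An operator $T\in\B(H,E)$ belongs to $\ga(H,E)$ if $\sum_k\ga_kTh_k$ converges in $L^2(\Omega;E)$ for an orthonormal basis $(h_k)$, and $\|T\|_\ga$ is the norm of this sum. We have $\|T\|\le\|T\|_\ga$ and $\|TV\|_\ga\le\|T\|_\ga\|V\|$ for $V\in\B(K,H)$. A subset of $\B(E)$ is \emph{$\ga$--bounded} by $M$ if
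$$\E\Big\|\sum_k\ga_kZ_kx_k\Big\|^2\le M^2\,\E\Big\|\sum_k\ga_kx_k\Big\|^2$$
for all finite sequences $(Z_k)$ in this set and $(x_k)$ in $E$. In Hilbert spaces this is the same as being bounded by $M$. See \cite[Chapters 8 and 9]{HNVW} for these notions.

Following \cite{HvN}, a set $\cT\subseteq\B(H,E)$ is \emph{uniformly $\ga$--radonifying} if $\sum_k\ga_kT_kh_k$ converges in $L^2(\Omega;E)$ whenever $T_k\in\cT$ and $(h_k)$ is an orthonormal basis. The supremum $\|\cT\|\ugr$ of the norms of these sums is then finite. The strongly closed absolutely convex hull of $\cT$ and the sets $\cT V$, with $V$ a contraction on $H$, are again uniformly $\ga$--radonifying, with bounds at most $C\|\cT\|\ugr$. These facts are proved in \cite[Section 2]{HvN}.

Domination appears in \cite[Corollary 3.2]{HvN} in connection with compactness. We need a quantitative version.

\begin{definition}
For a function $q:E^*\to[0,\infty]$ put
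$$[q]:=\inf\big\{\|J\|_\ga:\ J\in\ga(\ell^2,E),\ q(x^*)\le\|J^*x^*\|^2\text{ for all }x^*\in E^*\big\},$$
with $\inf\emptyset=\infty$. A set $\cT\subseteq\B(H,E)$ is \emph{dominated} if
$$\|\cT\|\dom:=\Big[\sup_{T\in\cT}\|T^*\cdot\|^2\Big]<\infty.$$
\end{definition}

Clearly $[t^2q]=t[q]$ for $t>0$, and $q(x^*)\le[q]^2\|x^*\|^2$ when $[q]<\infty$. Placing operators $J_1,J_2,\dots$ side by side on a Hilbert direct sum gives
\begin{equation}\label{eq:subadd}
\Big[\sum_jq_j\Big]\le\sum_j[q_j].
\end{equation}
The first lemma is Douglas's factorisation argument \cite{Douglas}.

\begin{lemma}\label{lem:douglas}
Let $\Psi:E^*\to H^*$ be linear.
\begin{enumerate}
\item If $J\in\ga(\ell^2,E)$ and $\|\Psi x^*\|\le\|J^*x^*\|$ for all $x^*$, then $\Psi=(JV)^*$ for a unique contraction $V:H\to\ell^2$ such that $V^*$ vanishes on $(\operatorname{ran}J^*)^\perp$.
\item We have $\Psi=T^*$ for some $T\in\ga(H,E)$ if and only if $[\|\Psi\cdot\|^2]<\infty$, and then $\|T\|_\ga=[\|\Psi\cdot\|^2]$.
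\end{enumerate}
\end{lemma}

\begin{proof}
For (a), define $V^*J^*x^*:=\Psi x^*$, extend by continuity to the closure of $\operatorname{ran}J^*$, and extend by zero on its orthogonal complement. Part (b) follows since $\|JV\|_\ga\le\|J\|_\ga$.
\end{proof}

In particular, for $T_n\in\B(H,E)$ the quantity $[\sum_n\|T_n^*\cdot\|^2]$ is finite precisely when $\sum_{n,k}\ga_{nk}T_nh_k$ converges in $L^2(\Omega;E)$, and it equals the norm of that sum. Hence, if the operators $Z_n\in\B(E)$ are $\ga$--bounded by $M$,
\begin{equation}\label{eq:mult}
\Big[\sum_n\|(Z_nT_n)^*\cdot\|^2\Big]\le M\Big[\sum_n\|T_n^*\cdot\|^2\Big].
\end{equation}

Uniform $\ga$--radonification enters our proofs through the next lemma. Area measure on $\C_+$ is denoted by $\sigma$.

\begin{lemma}\label{lem:row}
\leavevmode
\begin{enumerate}
\item Let $\cT\subseteq\B(K,E)$ be uniformly $\ga$--radonifying and let $T_n\in\cT$. If $p_n$ are nonnegative quadratic forms on $K^*$ with $\sum_np_n(k)\le\|k\|^2$, then
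$$\Big[\sum_np_n(T_n^*\,\cdot)\Big]\le C\|\cT\|\ugr.$$
\item Let $X:\C_+\to\B(K,E)$ be analytic, let $0\le\alpha\le1$, and suppose that $\cX=\{(\Re\la)^\alpha X(\la):\la\in\C_+\}$ is uniformly $\ga$--radonifying. If $W:\C_+\to\B(K^*,H^*)$ is strongly measurable and $\int_{\C_+}\|W(\la)k\|^2\,d\sigma\le\|k\|^2$ for all $k$, then
$$\Big[\int_{\C_+}(\Re\la)^{2\alpha}\|W(\la)X(\la)^*\cdot\|^2\,d\sigma(\la)\Big]\le C\|\cX\|\ugr.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Write $p_n(k)=\sum_{j\ge1}|\lb v_{nj},k\rb|^2$ with $v_{nj}\in K$, and let $(e_{nj})$ be an orthonormal basis of $K$. By hypothesis $Ve_{nj}:=v_{nj}$ defines a contraction. The quantity to be estimated is the norm of $\sum_{n,j}\ga_{nj}T_nVe_{nj}$, which is at most $\|\cT V\|\ugr$.

(b): Partition $\C_+$ into countably many Borel sets $\Lambda_n\subseteq\{|\la-\la_n|\le a_n/4\}$, where $a_n=\Re\la_n>0$. On $\Lambda_n$ we have the Taylor expansion
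$$X(\la)=a_n^{-\alpha}\sum_{j\ge0}\Big(\frac{2(\la-\la_n)}{a_n}\Big)^jT_{nj},\qquad
T_{nj}=\frac{a_n^\alpha}{2\pi}\int_0^{2\pi}e^{-ijt}X\big(\la_n+\tfrac12a_ne^{it}\big)\,dt.$$
Each $\frac12T_{nj}$ lies in the closed absolutely convex hull of $\cX$. Put $p_n(k)=\int_{\Lambda_n}\|W(\la)k\|^2\,d\sigma$. By the Cauchy--Schwarz inequality,
$$\int_{\C_+}(\Re\la)^{2\alpha}\|W(\la)X(\la)^*x^*\|^2\,d\sigma\le4\sum_{j\ge0}2^{-j}\sum_np_n(T_{nj}^*x^*).$$
Apply (a) for each $j$ and use \eqref{eq:subadd}.
\end{proof}

The last lemma is a form of the spectral splitting familiar from the real interpolation of Hilbert spaces. A quadratic form may take the value $\infty$ off its domain, and the domain need not be dense.

\begin{lemma}\label{lem:split}
Let $y:K^*\to[0,\infty]$ be a lower semicontinuous quadratic form. There is an increasing family $(P_v)_{v>0}$ of orthogonal projections such that, for all $k\in K^*$,
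\begin{equation}\label{eq:split}
\|k-P_vk\|^2\le\frac{y(k)}v,\qquad\int_0^\infty y(P_vk)\,\frac{dv}{v^2}\le\|k\|^2.
\end{equation}
Moreover, $\sum_{n\in\Z}v_n^{-1}y(P_{v_n}k)\le4\|k\|^2$ if $v_n=\rho\,2^{n/2}$ with $\rho>0$.
\end{lemma}

\begin{proof}
The form is closed, so it is associated with a self-adjoint operator $Y\ge0$ in the closure $K_0$ of its domain. Let $P_v$ be $\mathbf 1_{[0,v]}(Y)$ on $K_0$ and zero on $K_0^\perp$. The first inequality is trivial if $y(k)=\infty$, and otherwise follows from $\mathbf 1_{(v,\infty)}(r)\le r/v$. The second follows from the spectral theorem and $\int_r^\infty rv^{-2}\,dv=1$ for $r>0$. Finally, $y(P_vk)$ is nondecreasing in $v$, and $\int_{v_n}^{v_{n+1}}v^{-2}\,dv\ge1/(4v_n)$.
\end{proof}

\section{Laplace transforms}\label{sec:laplace}

Put $e_\la(t)=e^{-\la t}$. As in \cite{HvN}, the Laplace transform of $\Phi\in\ga(L^2(\R_+;H),E)$ is given by $\widehat\Phi(\la)h=\Phi(e_\la\otimes h)$ for $\la\in\C_+$. Thus $\widehat\Phi(\cdot)^*x^*$ is the ordinary Laplace transform of $\Phi^*x^*\in L^2(\R_+;H^*)$. We start with the necessary conditions.

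\begin{proposition}\label{prop:nec}
Let $\Phi\in\ga(L^2(\R_+;H),E)$. The operators $h\mapsto\Phi(f\otimes h)$ with $\|f\|_{L^2(\R_+)}\le1$ form a family which is dominated and uniformly $\ga$--radonifying, with both bounds at most $\|\Phi\|_\ga$. This family contains $\sqrt{2\Re\la}\,\widehat\Phi(\la)$ for every $\la\in\C_+$.
\end{proposition}

\begin{proof}
Each map $h\mapsto f\otimes h$ is a contraction, so $\Phi$ dominates the family. If $(h_k)$ is an orthonormal basis and $\|f_k\|\le1$, the vectors $f_k\otimes h_k$ are orthogonal. Hence $Vh_k:=f_k\otimes h_k$ defines a contraction, and $\sum_k\ga_k\Phi(f_k\otimes h_k)$ converges with norm $\|\Phi V\|_\ga\le\|\Phi\|_\ga$.
\end{proof}

On the sector $|\arg\la|<\vartheta$ this improves the constant $C/\cos\vartheta$ of \cite[Theorem 4.8]{HvN} to $1/\sqrt{2\cos\vartheta}$.

For the converse we use some classical facts about the Hardy space. If $w:\C_+\to H^*$ is analytic, the mean value inequality on discs of radius $a/2$ gives
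\begin{equation}\label{eq:mean}
\int_\R\|w(a+is)\|^2\,ds\le\frac4{\pi a}\int_{\{a/2<\Re\mu<3a/2\}}\|w(\mu)\|^2\,d\sigma(\mu),\qquad a>0.
\end{equation}

\begin{lemma}\label{lem:LP}
Let $g:\C_+\to H^*$ be analytic, with $g(r)\to0$ weakly as $r\to+\infty$. Then
$$\cE(g):=\int_{\C_+}\Re\la\,\|g'(\la)\|^2\,d\sigma(\la)$$
is finite if and only if $g=\widehat f$ for some $f\in L^2(\R_+;H^*)$. In that case $\cE(g)=\frac\pi2\|f\|^2$, and for $\theta\in\{\frac14,\frac34\}$,
\begin{equation}\label{eq:hankel}
\int_{\C_+}\int_{\C_+}(\Re\la)^{-\theta}(\Re\mu)^{\theta-1}\Big\|\frac{g(\mu)-g(\la)}{\la-\mu}\Big\|^2d\sigma(\mu)\,d\sigma(\la)=8\pi^3\cE(g).
\end{equation}
\end{lemma}

\begin{proof}
If $g=\widehat f$, then $g'$ is the Laplace transform of $-tf(t)$, and Plancherel's theorem gives
$$\cE(g)=2\pi\int_0^\infty\!\!\int_0^\infty ae^{-2at}t^2\|f(t)\|^2\,dt\,da=\tfrac\pi2\|f\|^2.$$
Conversely, let $\cE(g)<\infty$. By \eqref{eq:mean}, $g'$ belongs to the Hardy space of each half-plane $\{\Re\la>\eps\}$. By the Paley--Wiener theorem it is the Laplace transform of a function, which we write as $-tf(t)$. The same computation shows that $f\in L^2$. The function $g-\widehat f$ is constant, hence zero.

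For \eqref{eq:hankel} we use
$$\frac{g(\mu)-g(\la)}{\la-\mu}=\int_0^\infty\!\!\int_0^\infty e^{-\la t-\mu\tau}f(t+\tau)\,dt\,d\tau.$$
By Plancherel's theorem in two variables, the left-hand side of \eqref{eq:hankel} equals
$$2\pi^2\,\Gamma(\theta)\Gamma(1-\theta)\int_0^\infty\!\!\int_0^\infty t^{\theta-1}\tau^{-\theta}\|f(t+\tau)\|^2\,dt\,d\tau
=2\pi^2\big(\Gamma(\theta)\Gamma(1-\theta)\big)^2\|f\|^2,$$
and $\Gamma(\frac14)\Gamma(\frac34)=\pi\sqrt2$.
\end{proof}

For an analytic function $u:\C_+\to\B(H,E)$ we write $\cE_u(x^*):=\cE(u(\cdot)^*x^*)$. We say that $u$ \emph{vanishes at infinity} if $u(r)\to0$ in the weak operator topology as $r\to+\infty$. For such $u$, Lemmas~\ref{lem:douglas} and~\ref{lem:LP} show that
\begin{equation}\label{eq:crit}
u=\widehat\Phi\text{ for some }\Phi\in\ga(L^2(\R_+;H),E)\quad\Longleftrightarrow\quad[\cE_u]<\infty,
\end{equation}
and that $\|\Phi\|_\ga=\sqrt{2/\pi}\,[\cE_u]$ in this case. We can now prove the central result of the paper.

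\begin{theorem}[$\ga$--Paley--Wiener theorem]\label{thm:PW}
Let $u:\C_+\to\B(H,E)$ be analytic and vanish at infinity, and let $\frac12\le\beta\le1$. Consider the following assertions:
\begin{enumerate}
\item $u=\widehat\Phi$ for some $\Phi\in\ga(L^2(\R_+;H),E)$;
\item there are a Hilbert space $K$ and analytic functions $X:\C_+\to\B(K,E)$ and $F:\C_+\to\B(H,K)$ such that
\begin{equation}\label{eq:fact}
u(\mu)-u(\la)=(\la-\mu)X(\la)F(\mu),\qquad\|F(\mu)\|\le(\Re\mu)^{-\beta}
\end{equation}
for all $\la,\mu\in\C_+$, and $\cX:=\{(\Re\la)^{\frac32-\beta}X(\la):\la\in\C_+\}$ is uniformly $\ga$--radonifying.
\end{enumerate}
Then {\rm(b)} implies {\rm(a)}, with $\|\Phi\|_\ga\le C\|\cX\|\ugr$. If $\frac12<\beta<1$, the two assertions are equivalent.
\end{theorem}

The idea is to insert a projection, depending on $\Re\la$, between the two factors of $-u'(\la)=X(\la)F(\la)$. One of the resulting terms is handled by Lemma~\ref{lem:row}, and the other is absorbed by means of \eqref{eq:hankel}. A different absorption argument over the half-plane is used for the Hautus test in \cite{HS}.

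\begin{proof}
In the first two steps we assume (b). We write $a=\Re\la$ throughout.

\smallskip
{\em Step 1} -- We construct a function $q$ on $E^*$ such that
\begin{equation}\label{eq:apriori}
[q]\le C\|\cX\|\ugr,\qquad\cE_u(x^*)\le4q(x^*)\quad\text{whenever }\cE_u(x^*)<\infty.
\end{equation}
Take $\theta=\frac34$ if $\beta<\frac34$ and $\theta=\frac14$ otherwise. Then $\nu:=1+\theta-2\beta$ satisfies $|\nu|\ge\frac14$. By Fatou's lemma the quadratic form
$$y(k):=\int_{\C_+}(\Re\mu)^{\theta-1}\|F(\mu)^*k\|^2\,d\sigma(\mu),\qquad k\in K^*,$$
is lower semicontinuous. By \eqref{eq:mean},
$$\int_\R\|F(a+is)^*k\|^2\,ds\le2a^{-\theta}y(k).$$
Let $P_v$ be the projections of Lemma~\ref{lem:split}, and set
$$\rho:=32\pi^3,\qquad\Pi_a:=P_{\rho a^\nu},\qquad W(\la):=a^{\beta-1}F(\la)^*\Pi_a.$$
Since $2\beta-2-\theta=-\nu-1$, the substitution $v=\rho a^\nu$ gives
$$\int_{\C_+}\|W(\la)k\|^2\,d\sigma\le2\int_0^\infty a^{-\nu}y(\Pi_ak)\,\frac{da}a
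=\frac{2\rho}{|\nu|}\int_0^\infty y(P_vk)\,\frac{dv}{v^2}\le8\rho\|k\|^2.$$
By Lemma~\ref{lem:row}(b) with $\alpha=\frac32-\beta$, the function
$$q(x^*):=\int_{\C_+}a^{3-2\beta}\|W(\la)X(\la)^*x^*\|^2\,d\sigma=\int_{\C_+}a\,\|F(\la)^*\Pi_aX(\la)^*x^*\|^2\,d\sigma$$
satisfies $[q]\le C\|\cX\|\ugr$.

Now suppose that $\cE_u(x^*)<\infty$. From $u'(\la)^*=-F(\la)^*X(\la)^*$, the bound on $F$, and \eqref{eq:split} we get
\begin{align*}
\cE_u(x^*)&\le2q(x^*)+2\int_{\C_+}a^{1-2\beta}\|(I-\Pi_a)X(\la)^*x^*\|^2\,d\sigma(\la)\\
&\le2q(x^*)+\frac2\rho\int_{\C_+}a^{-\theta}\,y(X(\la)^*x^*)\,d\sigma(\la).
\end{align*}
By \eqref{eq:fact}, the last integral is the left-hand side of \eqref{eq:hankel} for $g=u(\cdot)^*x^*$. Therefore $\cE_u(x^*)\le2q(x^*)+\frac12\cE_u(x^*)$, which proves \eqref{eq:apriori}.

\smallskip
{\em Step 2} -- We show that $\cE_u(x^*)<\infty$ for all $x^*$. For $0<\eps<1$ the map $\phi(\la)=(\la+\eps)/(1+\eps\la)$ sends $\C_+$ onto the disc with diameter $(\eps,1/\eps)$. Define
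$$u_\eps(\la)=u(\phi(\la))-u(1/\eps),\quad X_\eps(\la)=\frac{1-\eps^2}{1+\eps\la}X(\phi(\la)),\quad F_\eps(\la)=\frac{F(\phi(\la))}{1+\eps\la}.$$
These functions satisfy the identity in \eqref{eq:fact}, because
$$\phi(\la)-\phi(\mu)=\frac{(1-\eps^2)(\la-\mu)}{(1+\eps\la)(1+\eps\mu)}.$$
Furthermore $|1+\eps\la|\ge1$ and
$$\Re\phi(\la)=\frac{(1+\eps^2)a+\eps(1+|\la|^2)}{|1+\eps\la|^2}\ge\frac{a(1+\eps|\la|)}{|1+\eps\la|^2}\ge\frac a{|1+\eps\la|}.$$
Hence $a^\alpha/|1+\eps\la|\le(\Re\phi(\la))^\alpha$ for $0\le\alpha\le1$. Taking $\alpha=\beta$ gives $\|F_\eps(\la)\|\le a^{-\beta}$. Taking $\alpha=\frac32-\beta$ shows that $a^{\frac32-\beta}X_\eps(\la)$ lies in the absolutely convex hull of $\cX$.

The function $u_\eps$ vanishes at infinity, and $\|u_\eps'(\la)\|$ is bounded by a multiple of $|1+\eps\la|^{-2}$. Thus $\cE_{u_\eps}(x^*)<\infty$ for all $x^*$. Step 1, applied to $u_\eps$, yields
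$$\cE_{u_\eps}(x^*)\le C\|\cX\|\ugr^2\|x^*\|^2.$$
As $\eps\downarrow0$ we have $u_\eps'\to u'$ pointwise, so $\cE_u(x^*)<\infty$ by Fatou's lemma. We may now use \eqref{eq:apriori} for $u$ itself. It gives $[\cE_u]\le C\|\cX\|\ugr$, and (a) follows from \eqref{eq:crit}.

\smallskip
{\em Step 3} -- Assume (a) and let $\frac12<\beta<1$. Take $K=L^2(\R_+;H)$, so that $L^2(\R_+;K)=L^2(\R_+^2;H)$. The integral $\int_0^v\tau^{2\beta-2}(v-\tau)^{1-2\beta}\,d\tau$ is finite and independent of $v$. By the Cauchy--Schwarz inequality,
$$(Vw)(v):=\int_0^v\tau^{\beta-1}(v-\tau)^{\frac12-\beta}w(\tau,v-\tau)\,d\tau$$
therefore defines a bounded operator from $L^2(\R_+;K)$ to $L^2(\R_+;H)$. Put
$$X(\la)k:=\Phi V(\tau^{1-\beta}e_\la\otimes k),\qquad F(\mu)h:=t^{\beta-\frac12}e_\mu\otimes h.$$
Then $X(\la)F(\mu)h=\Phi((e_\la*e_\mu)\otimes h)$, and $(\la-\mu)\,e_\la*e_\mu=e_\mu-e_\la$. Since $\Gamma\le1$ on $[1,2]$,
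$$\|t^{\beta-\frac12}e_\mu\|_{L^2}\le(\Re\mu)^{-\beta},\qquad\|\tau^{1-\beta}e_\la\|_{L^2}\le a^{\beta-\frac32}.$$
The first bound completes the proof of \eqref{eq:fact}. The second, together with Proposition~\ref{prop:nec} for $\Phi V$, shows that $\cX$ is uniformly $\ga$--radonifying.
\end{proof}

For analytic semigroups we shall use a dyadic counterpart.

\begin{theorem}\label{thm:dyadic}
Let $\beta\in\{\frac12,1\}$ and $a_n=2^n$, $n\in\Z$. Suppose that $u_n\in\B(H,E)$, $X_n\in\B(K,E)$, and $F_n\in\B(H,K)$ satisfy
$$u_m-u_n=(a_n-a_m)X_nF_m,\qquad\|F_m\|\le a_m^{-\beta},\qquad m,n\in\Z,$$
and that $\cX:=\{a_n^{3/2-\beta}X_n:n\in\Z\}$ is uniformly $\ga$--radonifying. Then
$$\Big[\sum_{n\in\Z}a_n^3\|(X_nF_n)^*\cdot\|^2\Big]\le C\|\cX\|\ugr.$$
\end{theorem}

\begin{proof}
Let $\Lambda\subseteq\Z$ be a finite interval or $\Z$ itself. All indices below run through $\Lambda$. For $x^*\in E^*$ put
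$$c_{nm}:=(a_na_m)^{3/4}\|F_m^*X_n^*x^*\|,\qquad\Sigma_\Lambda(x^*):=\sum_{n,m}c_{nm}^2.$$
For $m<n$ we have
$$X_mF_n=X_nF_m=\frac1{a_n-a_m}\sum_{j=m}^{n-1}a_jX_{j+1}F_j,$$
and consequently
$$c_{mn}=c_{nm}\le2\sum_{j=m}^{n-1}a_n^{-1/4}a_m^{3/4}a_j^{-1/2}c_{j+1,j}\le2\cdot2^{-(n-m)/4}\sum_{j=m}^{n-1}c_{j+1,j}.$$
By the Cauchy--Schwarz inequality and the convergence of $\sum_{d\ge1}d^22^{-d/2}$, there is a universal constant $C_0$ such that
\begin{equation}\label{eq:band}
\Sigma_\Lambda(x^*)\le C_0\sum_{|n-m|\le1}c_{nm}^2.
\end{equation}

Apply Lemma~\ref{lem:split} to $y(k):=\sum_ma_m^{3/2}\|F_m^*k\|^2$. Put $\nu:=\frac32-2\beta=\pm\frac12$, $\rho:=18C_0$, and $\Pi_n:=P_{\rho a_n^\nu}$. The forms $p_n(k):=a_n^{-\nu}y(\Pi_nk)$ satisfy $\sum_np_n(k)\le4\rho\|k\|^2$. By Lemma~\ref{lem:row}(a), the function
$$q_\Lambda(x^*):=\sum_np_n\big(a_n^{3/2-\beta}X_n^*x^*\big)=\sum_na_n^{3/2}y(\Pi_nX_n^*x^*)$$
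satisfies $[q_\Lambda]\le C\|\cX\|\ugr$. Inserting $I=\Pi_n+(I-\Pi_n)$ between $F_m^*$ and $X_n^*$, we obtain
\begin{align*}
\sum_{|n-m|\le1}c_{nm}^2&\le2q_\Lambda(x^*)+2\sum_{|n-m|\le1}a_n^{3/2}a_m^\nu\|(I-\Pi_n)X_n^*x^*\|^2\\
&\le2q_\Lambda(x^*)+\frac9\rho\sum_na_n^{3/2}y(X_n^*x^*)=2q_\Lambda(x^*)+\frac{\Sigma_\Lambda(x^*)}{2C_0}.
\end{align*}
By \eqref{eq:band} it follows that $\Sigma_\Lambda(x^*)\le4C_0q_\Lambda(x^*)$ whenever $\Sigma_\Lambda(x^*)<\infty$.

For finite $\Lambda$ this bounds $\Sigma_\Lambda(x^*)$ independently of $\Lambda$. Hence $\Sigma_\Z$ is finite everywhere, and so $\Sigma_\Z\le4C_0q_\Z$. The terms with $m=n$ give the assertion.
\end{proof}

\section{The stochastic Weiss conjecture}\label{sec:weiss}

In this section $A$ generates a $C_0$--semigroup $S$ on $E$. As in \cite{AHvN}, we allow $B$ to be a bounded operator from $H$ into the extrapolation space $E_{-1}\supseteq E$, and we use the same symbols for the extensions of $S$ and $R(\la,A)$ to $E_{-1}$. Then $R(\la,A)B\in\B(H,E)$ for $\la\in\varrho(A)$, and $R(r,A)B\to0$ strongly as $r\to+\infty$. If this function extends analytically from a right half-plane to $\C_+$, we keep the notation $R(\la,A)B$ for the extension, and $\cW$ is defined by \eqref{eq:W}.

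We need one fact from stochastic analysis; see \cite[Proposition 4.4]{vNW} and \cite[Proposition 2.4]{AHvN}. The problem $\SCP$ has an invariant measure if and only if $S(\cdot)B$ is the kernel of an operator $\Phi\in\ga(L^2(\R_+;H),E)$. By uniqueness of Laplace transforms, this means that
\begin{equation}\label{eq:inv}
R(\la,A)B=\widehat\Phi(\la)\quad\text{for all large real }\la.
\end{equation}
From now on $\Phi$ denotes this operator. The number $\|\Phi\|_\ga^2$ is the second moment of the minimal invariant measure.

The case $\beta=\frac34$ of Theorem~\ref{thm:PW} gives a criterion with no hypothesis on $E$, $A$, or $B$.

\begin{theorem}\label{thm:general}
The problem $\SCP$ has an invariant measure if and only if
$$R(\la,A)R(\mu,A)B=X(\la)F(\mu)\quad\text{for all large real }\la,\mu,$$
where $X:\C_+\to\B(K,E)$ and $F:\C_+\to\B(H,K)$ are analytic functions such that $\{(\Re\la)^{3/4}X(\la):\la\in\C_+\}$ is uniformly $\ga$--radonifying and $\{(\Re\mu)^{3/4}F(\mu):\mu\in\C_+\}$ is bounded.
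\end{theorem}

\begin{proof}
Necessity follows from \eqref{eq:inv}, Theorem~\ref{thm:PW}, and the resolvent identity. Conversely, fix a large real $\omega$. Then $u(\mu):=R(\omega,A)B+(\omega-\mu)X(\omega)F(\mu)$ extends $R(\mu,A)B$ to $\C_+$. The identity in \eqref{eq:fact} holds for large real $\la$ and $\mu$, hence everywhere. After normalising $F$, Theorem~\ref{thm:PW} applies.
\end{proof}

At the endpoints $\beta=\frac12$ and $\beta=1$ the resolvent identity supplies the factorisation, and we obtain conditions on $\cW$ alone.

\begin{theorem}[Domination]\label{thm:main}
Suppose that $\C_+\subseteq\varrho(A)$ and that $\{\Re\la\,R(\la,A):\la\in\C_+\}$ is $\ga$--bounded by $M$. Then $\SCP$ has an invariant measure if and only if $\cW$ is dominated. In this case
$$\|\cW\|\dom\le\|\Phi\|_\ga\le CM\|\cW\|\dom.$$
\end{theorem}

The hypothesis holds for every $\ga$--bounded semigroup, since $\Re\la\,R(\la,A)$ lies in the strongly closed absolutely convex hull of the operators $S(t)$. On a Hilbert space it is the Kreiss condition $\|R(\la,A)\|\le M/\Re\la$.

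\begin{proof}
Necessity and the first inequality follow from Proposition~\ref{prop:nec}. Conversely, let $J\in\ga(\ell^2,E)$ dominate $\cW$. Lemma~\ref{lem:douglas}(a) gives operators $F(\mu)\in\B(H,\ell^2)$ with
$$u(\mu):=R(\mu,A)B=JF(\mu),\qquad\|F(\mu)\|\le(2\Re\mu)^{-1/2},$$
whose adjoints vanish on $(\operatorname{ran}J^*)^\perp$. The function $F(\cdot)^*k$ is analytic for $k$ in the dense subspace $\operatorname{ran}J^*+(\operatorname{ran}J^*)^\perp$. Being locally bounded, $F$ is analytic.

By the resolvent identity, \eqref{eq:fact} holds with $\beta=\frac12$ and $X(\la)=R(\la,A)J$. By the definition of $\ga$--boundedness, $\{\Re\la\,R(\la,A)J:\la\in\C_+\}$ is uniformly $\ga$--radonifying with bound at most $M\|J\|_\ga$. Apply Theorem~\ref{thm:PW} and take the infimum over $J$.
\end{proof}

\begin{theorem}[The $\ga$--sectorial case]\label{thm:sectorial}
Suppose that $\C_+\subseteq\varrho(A)$ and that $\{\la R(\la,A):\la\in\C_+\}$ is $\ga$--bounded. Let $(h_k)$ be an orthonormal basis of $H$. The following assertions are equivalent:
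\begin{enumerate}
\item $\SCP$ has an invariant measure;
\item $\sum_{n\in\Z}\sum_{k\ge1}\ga_{nk}2^{n/2}R(2^n,A)Bh_k$ converges in $L^2(\Omega;E)$;
\item $\{2^{n/2}R(2^n,A)B:n\in\Z\}$ is dominated.
\end{enumerate}
\end{theorem}

The assumptions of \cite[Theorem 1.1]{AHvN} imply ours, and under property $(\alpha)$ assertion (b) is the dyadic condition of that theorem; see \cite[Section 2]{AHvN}. The equivalence of (a) and (b) is close to the comparison of square functions by Kalton and Weis \cite{KW}. The main point is the sufficiency of (c).

\begin{proof}
(a)$\Rightarrow$(b): The Gram matrix of the functions $2^{n/2}e_{2^n}$ has entries at most $2^{-|n-m|/2}$. Hence the vectors $2^{n/2}e_{2^n}\otimes h_k$ are the images of an orthonormal basis under a bounded operator $V$, and $\Phi V$ is $\ga$--radonifying.

(b)$\Rightarrow$(c): A supremum of nonnegative terms is at most their sum.

(c)$\Rightarrow$(a): Write $R(\la)=R(\la,A)$ and $u(\la)=R(\la)B$. If $J$ dominates the family, then $u(2^n)=JF_n$ with $\|F_n\|\le2^{-n/2}$. Theorem~\ref{thm:dyadic}, with $\beta=\frac12$ and $X_n=R(2^n)J$, gives
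\begin{equation}\label{eq:square}
\Big[\sum_n2^{3n}\|u'(2^n)^*\cdot\|^2\Big]<\infty.
\end{equation}

Let $L\ge1$ be a $\ga$--bound for the operators $\la R(\la)$. Cover $\{z\in\C_+:1\le|z|\le2\}$ by finitely many discs of radius $1/(4L)$ with centres $z_i$ in this set. The operators
$$Z_{ijn}:=\big(L^{-1}2^nR(2^nz_i)\big)^j\big(I+(1-z_i)2^nR(2^nz_i)\big)^2,\qquad n\in\Z,$$
are $\ga$--bounded by $(1+3L)^2$ for each $i$ and each $j\ge0$. If $\la\in\C_+$ and $|2^{-n}\la-z_i|\le1/(4L)$, the Neumann series and the resolvent identity give
$$R(\la)^2=\sum_{j\ge0}(j+1)\big(L(z_i-2^{-n}\la)\big)^jZ_{ijn}R(2^n)^2.$$
Now use $u'(\la)=-R(\la)^2B$ and the Cauchy--Schwarz inequality, and integrate over the half-annuli $2^n\le|\la|\le2^{n+1}$. This yields
$$\cE_u(x^*)\le C\sum_i\sum_{j\ge0}4^{-j}\sum_n2^{3n}\|(Z_{ijn}u'(2^n))^*x^*\|^2.$$
By \eqref{eq:subadd}, \eqref{eq:mult}, and \eqref{eq:square} we have $[\cE_u]<\infty$, and (a) follows from \eqref{eq:crit}.
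\end{proof}

We turn to noise whose range is invariant under $S$, a situation studied in \cite{GvN}. No further condition is imposed on $A$ or $E$.

\begin{theorem}[Uniform $\ga$--radonification]\label{thm:invariant}
Suppose that $S(t)B=BT(t)$ for all $t\ge0$, where $T$ is a $C_0$--semigroup on $H$ whose generator $G$ satisfies $\C_+\subseteq\varrho(G)$ and $\|R(\la,G)\|\le M/\Re\la$ on $\C_+$. Then $\SCP$ has an invariant measure if and only if $\cW$ is uniformly $\ga$--radonifying. In this case
$$\|\cW\|\ugr\le\|\Phi\|_\ga\le CM\|\cW\|\ugr.$$
If $T$ is a bounded analytic semigroup, these conditions are also equivalent to {\rm(III)}, and to the uniform $\ga$--radonification of $\{2^{n/2}R(2^n,A)B:n\in\Z\}$.
\end{theorem}

\begin{proof}
For large real $\mu$ we have $R(\mu,A)B=BR(\mu,G)$. Thus, for a fixed large $\omega$, the function $u(\mu):=R(\omega,A)B\,(I+(\omega-\mu)R(\mu,G))$ extends $R(\mu,A)B$ to $\C_+$. By analytic continuation,
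\begin{equation}\label{eq:intertwine}
u(\mu)-u(\la)=(\la-\mu)u(\la)R(\mu,G),\qquad\la,\mu\in\C_+.
\end{equation}
The first assertion and the estimates follow from Proposition~\ref{prop:nec} and Theorem~\ref{thm:PW}, with $\beta=1$, $X=Mu$, and $F=M^{-1}R(\cdot,G)$.

The family in (III) consists of bounded multiples of members of $\cW$, and it contains the dyadic family. It remains to show that uniform $\ga$--radonification of the dyadic family is sufficient when $T$ is bounded analytic. Theorem~\ref{thm:dyadic} with $\beta=1$ gives \eqref{eq:square}. By \eqref{eq:intertwine} and the resolvent identity,
$$u'(\la)=u'(2^n)\big(I+(2^n-\la)R(\la,G)\big)^2.$$
Since $\la R(\la,G)$ is bounded on $\C_+$, the last factor is bounded uniformly in $n$ and in $\la\in\C_+$ with $2^n\le|\la|\le2^{n+1}$. Hence $\cE_u$ is at most a multiple of $\sum_n2^{3n}\|u'(2^n)^*\cdot\|^2$, and \eqref{eq:crit} applies.
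\end{proof}

If $Bh_k=b_kx_k$ and $Ax_k=-\la_kx_k$ with $\la_k>0$, we may take $T(t)h_k=e^{-\la_kt}h_k$. This recovers the diagonal theorem of \cite{HvN}.

\begin{corollary}\label{cor:hilbert}
Let $E$ be a separable Hilbert space, and suppose that $S$ is bounded or, more generally, that $A$ satisfies the Kreiss condition on $\C_+$. Then $\SCP$ has an invariant measure if and only if $\cW^*:=\{T^*:T\in\cW\}$ is uniformly $\ga$--radonifying.
\end{corollary}

\begin{proof}
If $J$ dominates $\cW$, $T_k\in\cW$, and $(x_k^*)$ is an orthonormal basis of $E^*$, then $\sum_k\|T_k^*x_k^*\|^2\le\sum_k\|J^*x_k^*\|^2=\|J\|_\ga^2$. Thus $\|\cW^*\|\ugr\le\|\cW\|\dom$, which proves necessity.

Conversely, $u(\la)=(R(\la,A)B)^*$ satisfies \eqref{eq:intertwine} with $R(\mu,A)^*$ in place of $R(\mu,G)$. By Theorem~\ref{thm:PW} with $\beta=1$, it is the Laplace transform of a function which is square integrable in the Hilbert--Schmidt norm. Taking adjoints gives \eqref{eq:inv}.
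\end{proof}

We finish with examples which show the limits of these results. We shall use the elementary bound
\begin{equation}\label{eq:geom}
\sum_{n\in\Z}\frac{2^n\Re\la}{|\la+2^n|^2}\le C,\qquad\la\in\C_+.
\end{equation}
The first example disproves \cite[Conjecture 5.3]{HvN} as stated. It also shows that the intertwining hypothesis in Theorem~\ref{thm:invariant} cannot be dropped.

\begin{example}
Let $E=H=\ell^2$ with unit vectors $x_n$, $n\ge1$. Put $Ax_n=-2^{-n}x_n$ and $Bh=(h,x_1)b$, where $b=\sum_n2^{-n/2}x_n$. The operator $-A$ is bounded, injective, and positive self-adjoint, so the hypotheses of the conjecture hold. By \eqref{eq:geom}, for all $\la_k\in\C_+$ and every orthonormal basis $(h_k)$,
$$\sum_k2\Re\la_k\,\|R(\la_k,A)Bh_k\|^2\le C\sum_k|(h_k,x_1)|^2=C.$$
Thus $\cW$ is uniformly $\ga$--radonifying and (III) holds. But $\int_0^\infty\|S(t)b\|^2\,dt=\sum_n\frac12=\infty$, and $b$ is not in the range of $(-A)^{1/2}$. So (I) and (II) both fail.
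\end{example}

The remaining examples are built from finite-dimensional systems indexed by $N=2^d$, $d\ge1$. Replacing $(A,B)$ by $(\delta A,\sqrt\delta B)$ changes none of $\cW$, $(-A)^{-1/2}B$, $\|\Phi\|_\ga$, or the resolvent bounds. We may therefore rescale the systems so that $\|A\|$ and $\|B\|$ tend to zero, multiply the $N$th operator $B$ by a weight $w_N\le1$, and form the $\ell^2$-direct sum. In this sum the squares of the $\ga$--norms add up, and $\|\cW\|\dom$ is subadditive by \eqref{eq:subadd}.

\begin{example}
Under the hypotheses of the conjecture, neither of (I) and (II) implies the other. Let $E$ be the space of $N\times N$ matrices with the Schatten $p$-norm, where $1<p<\infty$ and $p\ne2$, and let $x_{nk}$ be the matrix units. Put
$$Ax_{nk}=-2^nx_{nk},\qquad Bh_k=\sum_{n=1}^N2^{n/2}x_{nk},\qquad1\le k\le N.$$
Then $-A$ is left multiplication by a positive diagonal matrix, so it has a contractive $H^\infty$--calculus on every sector. The matrix $\sum_k\ga_k(-A)^{-1/2}Bh_k$ has all rows equal to $(\ga_1,\dots,\ga_N)$, whence $\|(-A)^{-1/2}B\|_\ga=N$.

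On the other hand, the functions $2^{n/2}e_{2^n}$ form a Riesz sequence; see \cite[Example 4.2]{HvN}. Therefore $\|\Phi^*x^*\|^2$ is comparable to $\sum_{n,k}|\lb x_{nk},x^*\rb|^2$. So $\|\Phi\|_\ga$ is comparable to the mean Schatten $p$-norm of a standard Gaussian matrix, which is of order $N^{1/2+1/p}$.

The direct sum with weights $w_N=1/\max\{N,N^{1/2+1/p}\}$ acts on a space of finite cotype. For $p>2$ it satisfies (I) but not (II), and for $p<2$ it satisfies (II) but not (I). In particular the implication (II)$\Rightarrow$(I), asserted in \cite{HvN} for spaces of finite cotype, requires a further hypothesis such as property $(\alpha)$.
\end{example}

In the last two examples $E$ has a basis $x_1,\dots,x_N$, and
$$Ax_n=-2^nx_n,\qquad Bh_n=2^{n/2}x_n,\qquad1\le n\le N.$$
Let $\kappa$ be the largest norm of the basis projections $\pi_m$ onto the span of $x_1,\dots,x_m$. Summation by parts and a direct computation of $\|\Phi^*x^*\|$ give
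\begin{equation}\label{eq:diag}
\sup_{\la\in\C_+}\|\la R(\la,A)\|\le C\kappa,\qquad\|\Phi\|_\ga^2=\frac12\,\E\Big\|\sum_{n=1}^N\ga_nx_n\Big\|^2.
\end{equation}
By \eqref{eq:geom}, every $T\in\cW$ satisfies $\|T^*x^*\|\le C\max_n|\lb x_n,x^*\rb|$. Consequently,
\begin{equation}\label{eq:ellipsoid}
\|\cW\|\dom\le C\|J\|_\ga\max_n\|v_n\|\qquad\text{if }x_n=Jv_n\text{ for all }n.
\end{equation}
Let $\cD$ be the set of dyadic subintervals of $\{1,\dots,N\}$.

\begin{example}
The factor $M$ in Theorems~\ref{thm:main} and~\ref{thm:invariant} has the optimal order, even for analytic semigroups on Hilbert spaces. Let $E$ be the span in $\ell^2(\cD)$ of the vectors $x_n=(|I|^{1/4}\mathbf 1_I(n))_{I\in\cD}$. For $x=\sum_n\xi_nx_n$ we have
$$\|x\|^2=\sum_{I\in\cD}|I|^{1/2}|\xi(I)|^2,\qquad\xi(I):=\sum_{n\in I}\xi_n.$$
An initial segment of a dyadic interval is a disjoint union of dyadic intervals of distinct lengths. Hence $|\xi(I\cap[1,m])|\le\sum_{j\ge0}2^{-j/4}\|x\|$. At most one $I$ of each length contains both $m$ and $m+1$, so
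$$\|\pi_mx\|^2\le\|x\|^2+C\sum_{j=0}^d2^{j/2}\|x\|^2.$$
By \eqref{eq:diag} we may take $M=CN^{1/4}$. Also $\|x_n\|^2\ge N^{1/2}$, so $\|\Phi\|_\ga\ge cN^{3/4}$.

Let $J$ be the diagonal operator on $\ell^2(\cD)$ with entries $|I|^{3/8}$, followed by the orthogonal projection onto $E$. Then $x_n=Jv_n$ for $v_n=(|I|^{-1/8}\mathbf 1_I(n))_I$. We have $\|v_n\|\le C$ and $\|J\|_\ga^2\le\sum_I|I|^{3/4}\le CN$. By \eqref{eq:ellipsoid}, $\|\cW\|\dom\le CN^{1/2}$, and therefore
$$\|\Phi\|_\ga\ge cM\|\cW\|\dom.$$

For Theorem~\ref{thm:invariant}, regard $B$ as an invertible map from $\C^N$ onto $E$, and consider the system with noise operator $B^*$ and semigroup $B^*S(t)^*(B^*)^{-1}$. It satisfies the hypothesis with $T(t)=S(t)^*$ and has the same value of $\|\Phi\|_\ga$. Its family \eqref{eq:W} is $\cW^*$, and $\|\cW^*\|\ugr\le\|\cW\|\dom$.

Finally, in the direct sum of the original systems with weights $w_N=N^{-3/4}$, the family $\cW$ is dominated and there is no invariant measure. So the resolvent bound in Theorem~\ref{thm:main} cannot be omitted.
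\end{example}

\begin{example}
In Theorems~\ref{thm:main} and~\ref{thm:sectorial}, $\ga$--boundedness cannot be weakened to boundedness. Let $E=\ell^\infty_N$ and $x_n=\mathbf 1_{\{n,\dots,N\}}$. Then $\kappa=1$, and the last coordinate in \eqref{eq:diag} shows that $\|\Phi\|_\ga^2\ge N/2$.

Define $J:\ell^2(\cD)\to E$ by sending the unit vector indexed by $I$ to $\mathbf 1_I$. Each $x_n$ is a sum of at most $d+1$ distinct functions $\mathbf 1_I$, so $x_n=Jv_n$ with $\|v_n\|^2\le d+1$. Each of the $2^d$ coordinates of $\sum_I\ga_I\mathbf 1_I$ is Gaussian with variance $d+1$, so $\|J\|_\ga\le C(d+1)$. By \eqref{eq:ellipsoid},
$$\|\cW\|\dom\le C(d+1)^{3/2}.$$
The direct sum with weights $w_N=N^{-1/2}$ gives a bounded analytic semigroup on a reflexive space for which $\cW$ is dominated, although $\SCP$ has no invariant measure.
\end{example}

\end{document}
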